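\documentclass[a4paper]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ore}{\mathbb{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Recurrences and differential transcendence for longest increasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the expected length of the longest increasing subsequence of a random permutation is not a D-finite sequence, and that the Poisson generating functions of the moments are differentially algebraically independent. The same result yields a converse of Gessel's theorem. We also determine the chain of ideals formed by the recurrences for the length distribution in the sectors $k\geq n/r$, which answers a question of Kauers and Wang.
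\end{abstract}

\maketitle

\section{Introduction}

Let $a_{n,k}$ count the permutations of $n$ letters whose longest increasing subsequence has length~$k$. In particular $a_{0,0}=1$, and $a_{n,k}=0$ unless $0\leq k\leq n$. A sequence is called \emph{D-finite} if it satisfies a nontrivial linear recurrence with polynomial coefficients. By a theorem of Gessel~\cite{Gessel}, the sequence $(a_{n,k})_{n\geq0}$ is D-finite for each~$k$. There are two ways to go beyond a single value of~$k$: one can sum over~$k$, or one can look for recurrences that are uniform in~$k$. We treat both.

The best known sum over $k$ comes from Ulam's problem. If $\ell_n$ is the length of the longest increasing subsequence of a uniform random permutation, then $n!\,\mathbb{E}\,\ell_n=\sum_k k\,a_{n,k}$ is the sequence
\[
1,\ 3,\ 12,\ 58,\ 335,\ 2261,\ \dots
\]
Baik, Deift and Johansson~\cite{BDJ} proved that $\mathbb{E}\,\ell_n=2\sqrt n-1.77\ldots n^{1/6}+o(n^{1/6})$; see~\cite{Bornemann} for further terms. A D-finite sequence can behave in this way, so the usual asymptotic obstructions~\cite{FGS} do not apply directly. One may also hope for a nonlinear differential equation, since for fixed $k$ the generating function is governed by a Painlev\'e equation~\cite{TW}. Our first result excludes both possibilities. For a weight $f\colon\{0,1,2,\dots\}\to\CC$, put
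\[
F_f(x):=\sum_{n\geq0}\Bigl(\sum_k f(k)\,a_{n,k}\Bigr)\frac{x^n}{n!^2}
=\sum_{n\geq0}\mathbb{E}f(\ell_n)\,\frac{x^n}{n!}.
\]

\begin{theorem}\label{thm:trans}
Let $f_1,\dots,f_q$ be weights with $|f_\nu(k)|\leq C^{k+1}$ for some constant~$C$. Suppose that no nontrivial linear combination of them is eventually constant. Then $F_{f_1},\dots,F_{f_q}$ and all their derivatives are algebraically independent over~$\CC(x)$.
\end{theorem}

If $\sum_kf(k)a_{n,k}$ is D-finite, then $F_f$ satisfies a linear differential equation. Thus, for weights of at most exponential growth, this sum is D-finite \emph{only} if $f$ is eventually constant, which is the case covered by Gessel's theorem. Some growth condition is necessary, because the array $a_{n,k}$ is unitriangular. Here are three special cases.
\begin{itemize}
\item Neither $\mathbb{E}\,\ell_n$ nor any higher moment $\mathbb{E}\,\ell_n^{\,j}$ is D-finite.
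\item The number of permutations with $\ell_n$ in a fixed set of positive integers is D-finite if and only if the set is finite or cofinite.
\item If the size of the permutation is Poisson distributed with parameter~$x$, then the moments of the length are $e^{-x}F_f(x)$ with $f(k)=k^j$. Adjoining $e^x$ does not change differential transcendence degrees. Hence the mean, the variance and the higher cumulants satisfy no algebraic differential equation in~$x$, singly or jointly.
\end{itemize}

Uniform recurrences were discovered by Kauers and Wang~\cite{KW}. They proved two recurrences for $k\geq n/2$ and guessed further ones for $k\geq n/3$. They suggested that the array is D-finite in every sector $k\geq n/r$ but not in the whole triangle, and they asked for a uniform method that explains the resulting chain of ideals.

To state the answer, let $\Ore=\QQ(n,k)[S_n,S_k]$ be the algebra of recurrence operators, where $S_n$ and $S_k$ are the forward shifts. Let $\cI_r$ be the left ideal of all $L\in\Ore$ for which there is a nonzero polynomial $p(n,k)$ such that $pL$ has polynomial coefficients and $pL\cdot a$ vanishes at all integer points with $k\leq n\leq rk$. Then $\Ore=\cI_1\supseteq\cI_2\supseteq\cdots$. Dimensions are taken over $\QQ(n,k)$.

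\begin{theorem}\label{thm:chain}
The following statements hold for all $r\geq1$.
\begin{enumerate}
\item[(a)] $\dim\Ore/\cI_r=r(r+1)(2r+1)/6-1$.
\item[(b)] The submodules of $\cI_r/\cI_{r+1}$ form a single chain. Its successive quotients, starting from the bottom, have dimensions $2r+1,2r-1,\dots,3,1$.
\item[(c)] The least order of a nonzero operator in $\cI_r\cap\QQ(n,k)[S_n]$ is $2r(r-1)$.
\item[(d)] The intersection of all the ideals $\cI_r$ is zero.
\end{enumerate}
\end{theorem}

For $r=2,3,4,5$ the dimensions in (a) are $4,13,29,54$, and the orders in (c) are $4,12,24,40$. Finite dimension gives the D-finiteness suggested in~\cite{KW}. Finiteness alone is to be expected from the Borodin--Okounkov formula~\cite{BO}, of whose expansion only finitely many terms affect a given sector; the point of Theorem~\ref{thm:chain} is the exact structure. Part (d) implies that no nontrivial linear recurrence with polynomial coefficients holds in the whole triangle, even if mixed shifts are allowed. The proof also provides a basis of $\Ore/\cI_r$ on which the shifts act explicitly, so that membership in $\cI_r$ can be tested by linear algebra.

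Both proofs start from Gessel's determinant of Bessel functions. For Theorem~\ref{thm:trans}, we show that a differential equation for the $F_{f_\nu}$ survives when the Bessel functions $I_m$ are replaced by~$K_m$. This step is an elementary instance of \'Ecalle's resurgence calculus~\cite{Ecalle}; for resurgence of the individual determinants see~\cite{AD}. The new determinants have poles at the origin whose orders grow quadratically in~$k$, and an argument going back to Hurwitz~\cite{Hurwitz} shows that this is too fast. For Theorem~\ref{thm:chain}, we identify $\Ore/\cI_r$ with a space of truncated power series on the phase space of the discrete Painlev\'e~II equation. Such truncations are familiar from higher variational equations, see for example~\cite{CW}.

\section{Gessel's determinant}\label{sec:gessel}

Throughout, $x=t^2$ and $\theta=x\,d/dx=\frac t2\,d/dt$. With $u_k(n)=\sum_{j\leq k}a_{n,j}$, Gessel's formula~\cite{Gessel} and its integral form (see~\cite{TW}) are
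\begin{equation}\label{eq:gessel}
\begin{split}
D_k(t)&:=\sum_{n\geq0}u_k(n)\frac{x^n}{n!^2}
=\det\bigl(I_{\alpha-\beta}(2t)\bigr)_{\alpha,\beta=1}^k\\
&\phantom{:}=\frac1{(2\pi)^kk!}\int_{[0,2\pi]^k}\prod_{\alpha<\beta}4\sin^2\frac{\varphi_\alpha-\varphi_\beta}2\;e^{2t\sum\cos\varphi_\alpha}\,d\varphi .
\end{split}
\end{equation}
We also need the companion determinant
\[
\Delta_k(t):=\det\bigl(K_{\alpha-\beta}(2t)\bigr)_{\alpha,\beta=1}^k,
\]
where $K_m$ is the modified Bessel function of the second kind. We set $D_0=\Delta_0=1$. Define a symmetric polynomial $V_k$ by
\begin{equation}\label{eq:V}
V_k(2\cos\varphi_1,\dots,2\cos\varphi_k)
=\frac1{2^kk!}\sum_{\epsilon\in\{\pm1\}^k}\ \prod_{\alpha<\beta}\bigl(2-2\cos(\epsilon_\alpha\varphi_\alpha-\epsilon_\beta\varphi_\beta)\bigr).
\end{equation}
Then, for $t>0$ in the second formula,
\begin{equation}\label{eq:two}
D_k=\int_{(-2,2)^k}V_k(y)\,e^{t\sum y_\alpha}\prod_\alpha\frac{dy_\alpha}{\pi\sqrt{4-y_\alpha^2}},\qquad
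\Delta_k=\int_{(-\infty,-2)^k}V_k(y)\,e^{t\sum y_\alpha}\prod_\alpha\frac{dy_\alpha}{\sqrt{y_\alpha^2-4}}.
\end{equation}
The first formula restates~\eqref{eq:gessel}. The second follows from $K_m(2t)=\frac12\int_{\mathbb R}e^{-mu-2t\cosh u}\,du$ and Andr\'eief's identity, with $\varphi=\pi+\ii u$.

The determinants $D_k$ satisfy nonlinear relations due to Periwal and Shevitz~\cite{PS}, Hisakado~\cite{Hisakado}, and Tracy and Widom~\cite{TW}. We quote them from \cite[Sections II--VI]{TW}, where $U_k=(-1)^{k+1}q_k$. There are power series $q_k=t^k/k!+\cdots$ such that
\begin{alignat*}{2}
D_{k+1}D_{k-1}&=(1-q_k^2)D_k^2,&\qquad \theta^2\log D_k&=x(1-q_k^2),\\
kq_k&=t(1-q_k^2)(q_{k-1}+q_{k+1}),& 2\theta q_k&=t(1-q_k^2)(q_{k-1}-q_{k+1}).
\end{alignat*}
The third relation is the discrete Painlev\'e~II equation. Put
\[
X=q_k,\quad Y=tq_{k+1},\quad Z=\frac{D_{k+1}}{D_k}-1,\quad D=D_k,\quad h=(1-X^2)(x-Y^2)+kXY,
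\]
and write $\sigma$ for the shift $k\mapsto k+1$. Then
\begin{equation}\label{eq:shift}
\sigma X=\frac Yt,\quad
\sigma Y=\frac1t\Bigl(\frac{(k+1)Y}{1-Y^2/x}-xX\Bigr),\quad
\sigma(1+Z)=(1+Z)\Bigl(1-\frac{Y^2}x\Bigr),\quad
\sigma D=(1+Z)D,
\end{equation}
and
\begin{equation}\label{eq:flow}
\theta X=\frac k2X-(1-X^2)Y,\quad
\theta Y=(x-Y^2)X-\frac k2Y,\quad
\theta D=hD,\quad
\theta Z=XY(1+Z).
\end{equation}
Indeed, the first two equations in~\eqref{eq:flow} are obtained by eliminating $q_{k-1}$ and $q_{k+2}$. They say that $\theta X=\frac12\partial_Yh$ and $\theta Y=-\frac12\partial_Xh$, so $\theta h=x(1-X^2)=\theta^2\log D$. Since $h$ and $\theta\log D$ vanish at $t=0$, the third equation follows. The last one follows from $\sigma h-h=XY$.

\section{Proof of Theorem~\ref{thm:trans}}

We begin with the behaviour of $F_f(t^2)$ near the imaginary axis. The contour deformation used below and its combination with Hadamard's inequality are due to Johansson~\cite{Johansson}; see also~\cite{JL}.

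\begin{lemma}\label{lem:tail}
Let $f$ grow at most exponentially, and put $c_k=f(k)-f(k+1)$. For fixed $k$ and $N\geq1$, and for $t=\ii s$ with $s\to+\infty$,
\[
D_k(t)=O(s^{-k/2}),\qquad F_f(t^2)=\sum_{j<N}c_jD_j(t)+O(s^{-N/4}).
\]
Both estimates may be differentiated any number of times, with the same error terms.
\end{lemma}

\begin{proof}
By Cauchy's estimate, it suffices to prove the two bounds for $|\operatorname{Re}t|\leq1$ and $\operatorname{Im}t=s$. Let $k\geq1$ and $0<\varepsilon\leq1$. In~\eqref{eq:gessel}, move each $\varphi$ to $\varphi-\ii\varepsilon\sin\varphi$. On the new contour,
\[
\operatorname{Re}\bigl(2t\cos(\varphi-\ii\varepsilon\sin\varphi)\bigr)\leq4-2s\varepsilon\sin^2\varphi .
\]
Each Jacobian has modulus at most $\cosh\varepsilon$. Each squared sine grows in modulus by a factor of at most $\cosh^2\varepsilon$, because $|\sin(u+\ii v)|^2=\sin^2u+\sinh^2v$, and here $|v|\leq\varepsilon|\sin u|$. Therefore
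\[
|D_k(t)|\leq e^{4k+\varepsilon^2k^2/2}\,T_k,
\]
where $T_k$ is the $k\times k$ Toeplitz determinant with symbol $e^{-2s\varepsilon\sin^2\varphi}=e^{-s\varepsilon}e^{s\varepsilon\cos2\varphi}$.

The mean of this positive symbol is at most $(s\varepsilon)^{-1/2}$, so Hadamard's inequality gives $T_k\leq(s\varepsilon)^{-k/2}$. On the other hand, separating even and odd indices and using $D_j(u)\leq e^{u^2}$ for real $u$ gives
\[
T_k=e^{-ks\varepsilon}D_{\lfloor k/2\rfloor}(s\varepsilon/2)\,D_{\lceil k/2\rceil}(s\varepsilon/2)\leq e^{-ks\varepsilon+s^2\varepsilon^2/2}.
\]
With $\varepsilon=1/k$ in the first bound and $\varepsilon=ks/(k^2+s^2)$ in the second, we obtain
\begin{equation}\label{eq:b12}
|D_k(t)|\leq e^{5k}(k/s)^{k/2},\qquad |D_k(t)|\leq e^{4k-\min(k,s)^2/4}.
\end{equation}
Counting increasing subsequences of length $k$ shows that $n!-u_k(n)\leq\binom nk n!/k!$, whence
\begin{equation}\label{eq:b3}
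|D_k(t)-e^{t^2}|\leq e^{|t|^2}|t|^{2k}/k!^2 .
\end{equation}

Now use the identity
\[
F_f(t^2)=f(0)e^{t^2}+\sum_{k\geq0}c_k\bigl(D_k(t)-e^{t^2}\bigr).
\]
The terms with $k>s^2/\log s$ are $O\bigl((C'\log^2s/s)^k\bigr)$ for some constant $C'$, by~\eqref{eq:b3}. In the remaining terms the multiples of $e^{t^2}$ add up to $e^{-s^2+o(s^2)}$. For $\sqrt s<k\leq s^2/\log s$ and large $s$, the second bound in~\eqref{eq:b12} gives $|c_kD_k|\leq e^{-s/8}$. For $N\leq k\leq\sqrt s$, the first bound gives $|c_kD_k|\leq(C's^{-1/4})^k$. Summing these estimates proves the lemma.
\end{proof}

Let $\Omega_k$ be the set of all $y\in\CC^k$ with $\sum_\alpha\operatorname{dist}(y_\alpha,\{-2,2\})\leq8$.

\begin{lemma}\label{lem:V}
There is a constant $C$ such that $|V_k|\leq Ce^{-k^2}$ on $\Omega_k$ for all~$k$.
\end{lemma}

\begin{proof}
On $\Omega_k$, all factors in~\eqref{eq:V} are bounded by an absolute constant $C_0\geq1$. If $y_\alpha$ and $y_\beta$ are within $\delta$ of the same point $\pm2$, then the corresponding factor is bounded by a number $\eta(\delta)$ that tends to zero with~$\delta$. All but $8/\delta$ of the coordinates are within $\delta$ of $2$ or~$-2$. So for large $k$ there are at least $k^2/5$ such pairs, and $|V_k|\leq C_0^{k^2/2}\eta(\delta)^{k^2/5}$ provided that $\eta(\delta)\leq1$. It remains to choose $\delta$ small enough.
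\end{proof}

Put $c_{\nu,k}=f_\nu(k)-f_\nu(k+1)$. Let $z$ be an indeterminate with $dz/dt=0$, and define the formal power series
\[
\Phi_\nu:=\sum_{k\geq0}c_{\nu,k}\,\Delta_k(t)\,z^k\qquad(1\leq\nu\leq q).
\]
The next lemma is the main step.

\begin{lemma}\label{lem:transfer}
Every algebraic differential equation over $\CC(t)$ that is satisfied by $F_{f_1}(t^2),\dots,F_{f_q}(t^2)$ is also satisfied by $\Phi_1,\dots,\Phi_q$.
\end{lemma}

\begin{proof}
Write the equation as $P=0$, where $P$ is a polynomial of degree $g\geq1$ in the unknown functions and their derivatives, with coefficients in $t^{-1}\CC[t^{-1}]$. Let $H_k(t)$ be the coefficient of $z^k$ in the result of substituting the series $\sum_jc_{\nu,j}D_jz^j$ into~$P$. Let $\tilde H_k(t)$ be the coefficient of $z^k$ in $P(\Phi)$. We must show that $\tilde H_k=0$. What we know, from Lemma~\ref{lem:tail}, is that
\begin{equation}\label{eq:small}
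\sum_{k<N}H_k(\ii s)=O(s^{-N/4})\qquad\text{for every }N.
\end{equation}

We first write $H_k$ as a sum of Laplace integrals. By~\eqref{eq:two},
\[
H_k(t)=\sum_{b\geq1}t^{-b}\int_{(-2,2)^k}h_{k,b}(y)\,e^{t\sum y_\alpha}\prod_\alpha\frac{dy_\alpha}{\pi\sqrt{4-y_\alpha^2}}
\]
for certain symmetric polynomials $h_{k,b}$, with $b$ in a fixed finite range. The same polynomials represent $\tilde H_k$ if the second measure in~\eqref{eq:two} is used. Each $h_{k,b}$ is the symmetrization of a linear combination, with bounded coefficients, of $O((k+1)^g)$ products. Each product has at most $g$ factors of the form $c_{\nu,j}(\sum y_\alpha)^dV_j$ with bounded~$d$, in disjoint sets of variables, and the indices $j$ add up to~$k$. Put
\[
h_k(\xi_0;y)=\sum_b\frac{\xi_0^{b-1}}{(b-1)!}\,h_{k,b}(y).
\]
By Lemma~\ref{lem:V}, there is a constant $C_1$ such that
\begin{equation}\label{eq:hbound}
|h_k(\xi_0;y)|\leq C_1^{k+1}e^{-k^2/g}\qquad(|\xi_0|\leq8,\ y\in\Omega_k).
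\end{equation}

For $j+l=k$, define
\begin{multline*}
B_{j,l}(\xi)=\int h_k\Bigl(\xi-\sum_{\alpha=1}^k\xi_\alpha;\ 2-\xi_1,\dots,2-\xi_j,\,-2-\xi_{j+1},\dots,-2-\xi_k\Bigr)\\
\times\prod_{\alpha\leq j}\frac{d\xi_\alpha}{\sqrt{\xi_\alpha}\sqrt{4-\xi_\alpha}}
\prod_{\alpha>j}\frac{d\xi_\alpha}{\sqrt{\xi_\alpha}\sqrt{4+\xi_\alpha}} .
\end{multline*}
Here the square roots are principal, and the integral is over the simplex $\xi_\alpha=w_\alpha\xi$ with $w_\alpha\geq0$ and $\sum w_\alpha\leq1$. The function $\xi^{-k/2}B_{j,l}(\xi)$ is analytic outside $(-\infty,-4]\cup[4,\infty)$, and for $j=0$ it is analytic outside $(-\infty,-4]$. The second representation in~\eqref{eq:two} gives
\begin{equation}\label{eq:Htilde}
\tilde H_k(t)=e^{-2kt}\int_0^\infty e^{-t\xi}B_{0,k}(\xi)\,d\xi\qquad(t>0).
\end{equation}
For $t=\ii s$, deform each interval $(-2,2)$ into the two vertical half-lines above its endpoints. On them write $y=2-\xi$ and $y=-2-\xi$, with $\xi\in-\ii\mathbb R_{>0}$. The half-line above $-2$ contributes an extra factor~$\ii$. Thus
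\[
H_k(t)=\sum_{j+l=k}e^{2(j-l)t}\int_0^{-\ii\infty}e^{-t\xi}\,b_{j,l}(\xi)\,d\xi,
\qquad b_{j,l}:=\frac{\ii^l}{\pi^k}\binom kl B_{j,l}.
\]

Let $\mathcal D$ be the disc $|\xi|<8$ with $(-8,0]$ and $[4,8)$ removed. This is a connected domain. We claim that for all $m\in\ZZ$ and $d\geq0$,
\begin{equation}\label{eq:claim}
\sum_{j-l=m}\binom ld\,b_{j,l}(\xi)=0\qquad(\xi\in\mathcal D).
\end{equation}
We have $|4\pm\xi_\alpha|\geq|4-|\xi_\alpha||$, and $(\rho|4-\rho|)^{-1/2}$ is integrable on $(0,8)$. So~\eqref{eq:hbound} gives $|b_{j,l}|\leq C_2^{k+1}e^{-k^2/g}$, and the series in~\eqref{eq:claim} converges uniformly on~$\mathcal D$. For the same reason it converges uniformly for $|\xi|<4$ as a series of analytic functions of~$\sqrt\xi$.

Apply Watson's lemma to~\eqref{eq:small}. A finite combination of the functions $e^{2\ii ms}$ tends to zero only if all its coefficients vanish, so we may treat each $m$ separately. We obtain $\sum_{j-l=m,\ j+l<N}b_{j,l}=O(\xi^{N/4-1})$ as $\xi\to0$. Since $b_{j,l}=O(\xi^{(j+l)/2})$ and $N$ is arbitrary, the whole series vanishes to infinite order at~$0$. This proves~\eqref{eq:claim} for $d=0$.

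To increase $d$, we take the jump across the interval $(4,8)$. The bounds just used allow us to pass to the boundary values by dominated convergence. For $4<\xi<8$, at most one variable $\xi_\alpha$ exceeds~$4$. The two boundary values of the integrand differ only if this happens for some $\alpha\leq j$, say $\xi_\alpha=4+\eta$. In that case the two values of $1/\sqrt{4-\xi_\alpha}$ differ by $2\ii/\sqrt\eta$, while $\sqrt{\xi_\alpha}=\sqrt{4+\eta}$ and $2-\xi_\alpha=-2-\eta$. By the symmetry of~$h_k$, the jump of $B_{j,l}$ is therefore $2\ii j\,B_{j-1,l+1}(\xi-4)$. In other words,
\[
b_{j,l}(\xi+\ii0)-b_{j,l}(\xi-\ii0)=2(l+1)\,b_{j-1,l+1}(\xi-4),
\]
with $b_{-1,l+1}=0$. Since $(l+1)\binom ld=(d+1)\binom{l+1}{d+1}$, the jump of~\eqref{eq:claim} for $(m,d)$ is a nonzero multiple of~\eqref{eq:claim} for $(m-2,d+1)$ on the interval $(0,4)$. Analytic continuation to $\mathcal D$ completes the induction.

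Consequently, $\binom ld$ may be replaced in~\eqref{eq:claim} by any polynomial in~$l$. Take $m=-k$ and the polynomial $(l-k-1)\cdots(l-k-N)$. The terms with $1\leq j\leq N$ disappear, and we get $b_{0,k}=O(\xi^N)$. As $N$ is arbitrary, $B_{0,k}$ vanishes identically, and $\tilde H_k=0$ by~\eqref{eq:Htilde}.
\end{proof}

We now turn to the origin. Put $\lambda=\log t$ and regard $\Delta_k$ as an element of the ring $\CC((t))[\lambda]$. For an element of this ring, $\ord$ denotes the least exponent of $t$ that occurs. It is not decreased by~$\theta$.

\begin{lemma}\label{lem:Delta}
Write $\Delta_k=\sum_{j=0}^k\delta_{k,j}(t)\lambda^j$. Then $\ord\delta_{k,j}\geq(j^2-k^2)/2$, with equality if $j\equiv k\pmod 2$.
\end{lemma}

\begin{proof}
The function $K_m(2t)=K_{-m}(2t)$ is the sum of a logarithmic part $\pm\lambda I_m(2t)$, of order~$|m|$, and a Laurent series of order at least~$-|m|$. For $m\geq1$, the Laurent series starts with $\frac12(m-1)!\,t^{-m}$.

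Label rows and columns by $-\frac{k-1}2,\dots,\frac{k-1}2$. A term of $\delta_{k,j}$ uses the logarithmic part of $j$ entries and the Laurent part of $k-j$ entries. The Laurent part in position $(\alpha,\beta)$ has order at least $-|\alpha|-|\beta|$. The $k-j$ largest values of $|\alpha|$ add up to at most $(k^2-j^2)/4$, which proves the inequality.

If $j\equiv k$, a term attains the bound exactly when its logarithmic parts occupy the $j$ central diagonal positions and its other entries connect labels of opposite signs. The coefficient of $t^{(j^2-k^2)/2}$ is therefore
\[
\pm\det\Bigl(\tfrac12(j+\alpha+\beta)!\Bigr)^2_{0\leq\alpha,\beta<(k-j)/2}.
\]
This is not zero, since the matrix is a moment matrix of the weight $\frac12y^je^{-y}$ on $(0,\infty)$.
\end{proof}

\begin{lemma}\label{lem:op}
Let $\mathcal L$ be a finite-dimensional $\CC$-vector space of linear differential operators in $\theta$ with coefficients in $\CC((t))[\lambda]$. There is a constant $C$ such that $\ord L\Delta_k\leq C-k^2/2$ for all nonzero $L\in\mathcal L$ and all $k\geq C$.
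\end{lemma}

\begin{proof}
Write $L=\sum\lambda^dt^b\chi_{d,b}(\theta)$ with $\chi_{d,b}\in\CC[\theta]$. The leading pair of $L$ consists of the largest $d$ that occurs and the smallest $b$ that occurs with this~$d$. Operators with distinct leading pairs are linearly independent. Hence there is an integer $N$ such that, for all nonzero $L\in\mathcal L$, every exponent of $t$ is at least~$-N$, the leading pair $(d,b)$ has $b\leq N$, and $\deg\chi_{d,b}\leq N$.

Let $k\geq4N+1$. There are $N+1$ integers $j\equiv k\pmod2$ with $2N\leq j\leq4N+1$. Choose one for which $\chi_{d,b}((j^2-k^2)/4)\neq0$, and consider the coefficient of $\lambda^{d+j}t^{b+(j^2-k^2)/2}$ in $L\Delta_k$. The terms $\delta_{k,j'}\lambda^{j'}$ with $j'<j$ do not contribute, because their degree in $\lambda$ is too small. Those with $j'>j$ do not contribute either, because by Lemma~\ref{lem:Delta} they yield order at least $-N+((j+1)^2-k^2)/2>b+(j^2-k^2)/2$. The term with $j'=j$ contributes $\chi_{d,b}((j^2-k^2)/4)$ times the leading coefficient of $\delta_{k,j}$, which is not zero. Thus $\ord L\Delta_k\leq N+(4N+1)^2/2-k^2/2$.
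\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Suppose that the theorem is false. By Lemma~\ref{lem:transfer}, there is a nonzero polynomial $P$ over $\CC[t]$ in variables $T_{\nu,d}$ that vanishes for $T_{\nu,d}=\theta^d\Phi_\nu$. Choose $P$ of least total degree. Then the series $(\partial P/\partial T_{\nu,d})(\Phi)$ are not all zero. Let $z^p$ be the lowest power of $z$ that occurs in any of them, and put
\[
L_\nu=\sum_d\Bigl([z^p]\frac{\partial P}{\partial T_{\nu,d}}(\Phi)\Bigr)\theta^d .
\]
The operators $L_\nu$ are not all zero. Let $\Phi_{<k}$ be the truncation of $\Phi$ before~$z^k$. For $k>p$, Taylor expansion of $P$ at $\Phi_{<k}$ and extraction of the coefficient of $z^{k+p}$ give
\begin{equation}\label{eq:hurwitz}
\Bigl(\sum_\nu c_{\nu,k}L_\nu\Bigr)\Delta_k=-[z^{k+p}]\,P(\Phi_{<k}).
\end{equation}

The right-hand side is a $\CC[t]$-linear combination of products of factors $\theta^d\Delta_{k_i}$, where $\sum k_i=k+p$ and all $k_i\leq k-1$. For $k\geq p+2$, these conditions imply $\sum k_i^2\leq(k-1)^2+(p+1)^2$. By Lemma~\ref{lem:Delta}, the right-hand side has order at least $-k^2/2+k-O(1)$. Lemma~\ref{lem:op} now forces $\sum_\nu c_{\nu,k}L_\nu=0$ for all large~$k$. Apply a linear functional that does not vanish on all the~$L_\nu$. It yields a nontrivial linear combination of the sequences $c_{\nu,k}$ that is eventually zero. The same combination of the $f_\nu$ is eventually constant, a contradiction.
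\end{proof}

\section{Proof of Theorem~\ref{thm:chain}}

Fix $r\geq2$. Call an array on $\ZZ^2$ \emph{negligible} if some nonzero polynomial multiple of it vanishes on the sector $k\leq n\leq rk$. The sector and any translate of it differ only in points on finitely many lines. So the space $\cG$ of arrays modulo negligible ones is an $\Ore$-module on which the shifts are invertible, and $\cI_r$ is the annihilator of $a\in\cG$. Let $R=\QQ(k)[x,x^{-1}]$. We let $x$, $\theta$ and $\sigma$ act on $\cG$ as $n^2S_n^{-1}$, $n$ and $S_k$, respectively. These are their actions on the coefficients $g_{n,k}$ of a family of series $\sum_ng_{n,k}x^n/n!^2$.

Now treat $X,Y,Z,D$ as formal symbols. A \emph{monomial} is an expression $X^\alpha Y^\beta Z^\gamma D$ with $\alpha+\beta$ even, and its \emph{weight} is $(\alpha+\beta)/2+\gamma$. There are $(w+1)^2$ monomials of weight~$w$. The formulas \eqref{eq:shift} and~\eqref{eq:flow} define operators $\sigma$ and $\theta$ on the space of all $gD$, where $g\in R[[X,Y]][Z]$ is even in $(X,Y)$. Neither operator lowers the weight. Discarding all terms of weight at least $r$ gives a free $R$-module $\hat M$ of finite rank. Let $M\subset\hat M$ be the span of the monomials of positive weight.

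Substituting the series of Section~\ref{sec:gessel} into a monomial and taking $n!^2$ times the coefficient of $x^n$ produces an array. This extends to an $R$-linear map $\ev\colon\hat M\to\cG$, and
\[
\ev(ZD)=S_k\,a .
\]
A monomial of weight $w$ becomes a series of order at least $wk$ in~$x$, and the denominator $1-Y^2/x$ in~\eqref{eq:shift} becomes a series with constant term~$1$. Hence the discarded terms give negligible arrays, and $\ev$ commutes with $\theta$ and~$\sigma$.

\begin{lemma}\label{lem:inj}
The map $\ev$ is injective on~$M$.
\end{lemma}

\begin{proof}
Let $J_m$ be the Bessel function of the first kind, and put
\[
\bar X=J_k(2t),\qquad\bar Y=tJ_{k+1}(2t),\qquad\bar Z=\sum_{j>k}J_j(2t)^2 .
\]
These series satisfy the linearized equations
\begin{equation}\label{eq:lin}
\theta\bar X=\tfrac k2\bar X-\bar Y,\qquad\theta\bar Y=x\bar X-\tfrac k2\bar Y,\qquad\theta\bar Z=\bar X\bar Y .
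\end{equation}
They have the same leading terms as $X,Y,Z$. Comparing coefficients with~\eqref{eq:flow} shows that $X-\bar X$ and $Y-\bar Y$ are $O(x^{3k/2})$, and that $Z-\bar Z=O(x^{2k})$. Also $D=e^x+O(x^{k+1})$.

Suppose that $v\in M$ is nonzero and that $p(n,k)\ev(v)$ vanishes on the sector, where $p\neq0$. We may assume that $v$ has coefficients in $\QQ[k,x]$. Let $g(X,Y,Z)D$ be its part of lowest weight~$w$, and let $\bar g=g(\bar X,\bar Y,\bar Z)$. The series represented by $v$ is $\bar ge^x+O(x^{(w+1)k})$.

For fixed $m\geq0$, the coefficient of $x^{wk+m}$ in $\bar ge^x$ equals $\rho_m(k)/k!^{2w}$, where $\rho_m$ is a rational function without poles at positive integers. Since $1\leq w\leq r-1$, the point $(wk+m,k)$ lies in the sector for large~$k$. Thus $p(wk+m,k)\rho_m(k)=0$ for all large~$k$, and hence for all $k\geq1$. Now fix a positive integer $k$ at which neither $p$ nor $g$ vanishes identically. Then $\bar ge^x$ is a polynomial in~$x$. As $\bar g$ is an entire function of $x$ of order at most~$1/2$, it follows that $\bar g=0$.

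By Siegel's theorem~\cite{Siegel}, $J_0(2t)$ and $J_1(2t)$ are algebraically independent over~$\CC(t)$. By the three-term recurrence, so are $\bar X$ and~$\bar Y$. The same recurrence and the identity $J_0^2+2\sum_{j\geq1}J_j^2=1$ show that $\bar Z=\frac12+Q(\bar X,\bar Y)$ for a quadratic form $Q$ over~$\QQ(t)$. Write $g=\sum_\gamma(Z-Q)^\gamma g_\gamma(X,Y)$, with $g_\gamma$ homogeneous of degree $2(w-\gamma)$. Then $\sum_\gamma2^{-\gamma}g_\gamma(\bar X,\bar Y)=0$, so all $g_\gamma$ vanish. This contradicts $g\neq0$.
\end{proof}

In particular, $\sigma$ and $\theta$ commute on~$\hat M$: their commutator takes values in $M$ and is annihilated by~$\ev$.

In what follows, a \emph{submodule} of $\hat M$ is an $R$-submodule that is stable under~$\theta$. For a submodule $M'\subseteq M$, let $E(M')$ be the $\QQ(n,k)$-span of $\ev(M')$. On the $\QQ(k)$-span $W$ of the monomials, \eqref{eq:flow} takes the form
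\[
\theta v=xAv+Bv\qquad(v\in W),
\]
where $A$ and $B$ are endomorphisms of $W$ and $A=1-X^2+X\partial_Y$. Since $A-1$ raises the degree in~$X$, the map $A$ is unipotent.

\begin{lemma}\label{lem:basis}
Let $M'\subseteq M$ be a submodule spanned by monomials. The images of these monomials form a basis of $E(M')$, and $E(M')$ is stable under $S_n^{\pm1}$. If $M'$ is stable under~$\sigma$, then $E(M')$ is stable under~$S_k^{\pm1}$. Every $S_n$-stable subspace of $E(M')$ is spanned by the image of its preimage in~$M'$, and this preimage is a submodule.
\end{lemma}

\begin{proof}
A linear dependence can be written as $\sum_{j\leq d}n^j\ev(v_j)=0$ with $v_j\in W\cap M$ and $v_d\neq0$. Lemma~\ref{lem:inj} gives $\sum\theta^jv_j=0$. The coefficient of $x^d$ in this sum is $A^dv_d\neq0$, a contradiction.

The space $W\cap M'$ is stable under $A$ and~$B$, and for $v$ in this space we have
\[
n\ev(v)=n^2S_n^{-1}\ev(Av)+\ev(Bv).
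\]
Because $A$ is invertible, the span of $\ev(W\cap M')$ is stable under~$S_n^{-1}$. A shift that maps a finite-dimensional subspace of $\cG$ into itself maps it onto itself. So this span is stable under $S_n^{\pm1}$ and $x^{\pm1}$, and it equals $E(M')$. The assertion about $S_k$ follows by the same remark. That remark also shows that an $S_n$-stable subspace is stable under $x^{\pm1}$, so its preimage is a submodule. Finally, every element of $E(M')$ has a nonzero polynomial multiple in $\ev(M')$, since $n$ corresponds to~$\theta$.
\end{proof}

Two submodules of $\hat M$ will be important. Let $U$ be spanned by the monomials that do not contain~$Z$, and let $T$ be spanned by the monomials of the top weight $r-1$. Their ranks are both~$r^2$.

\begin{lemma}\label{lem:uniserial}
The only submodules of $U$ are the spans $U_{\geq w}$ of its monomials of weight at least~$w$. The only nonzero submodules of $T$ are the spans $T_{\leq\gamma}$ of its monomials of degree at most $\gamma$ in~$Z$.
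\end{lemma}

\begin{proof}
The ring $R$ has no $\theta$-stable ideals except $0$ and~$R$, so all subquotients of $\hat M$ are torsion free. A submodule is therefore determined by its extension of scalars to $\CC(x)$, where we take $k$ to be a transcendental number. We work with these extensions.

The two filtrations in the statement have the same $r$ successive quotients. Up to the factor $e^x$, they are the spaces of binary forms in $X,Y$ of degrees $0,2,\dots,2r-2$, with $\theta$ acting as in~\eqref{eq:lin}. These are symmetric powers of Bessel's equation of order~$k$. Its differential Galois group over $\CC(t)$ is $\mathrm{SL}_2$, because $k-\frac12\notin\ZZ$~\cite{Kolchin}. So the quotients are simple. It remains to show that no subquotient of $U$ or $T$ is a direct sum of two simple modules, since then the submodules form a chain.

The system $\theta=xA+B$ is regular singular at $x=0$. The map $B$ is triangular for a suitable order of the monomials, with diagonal entries $k(\alpha-\beta)/2$. No two of these differ by a nonzero integer, so the local monodromy is conjugate to $e^{2\pi\ii B}$. Its generalized eigenspace for the eigenvalue~$1$ has dimension one for each simple quotient, and dimension $r$ for $U$ and for~$T$. A direct sum of two simple modules would give a two-dimensional subquotient of this space with trivial monodromy. This is impossible if the space consists of a single Jordan block. So it suffices to find, in both cases, a vector $v$ with $B^{r-1}v\neq0$ and $B^rv=0$.

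For $U$, take $v=D$. The polynomial $h_0=kXY-(1-X^2)Y^2$ is conserved by the first two equations in~\eqref{eq:flow} at $x=0$. Hence $B^jD=h_0^jD$, which is nonzero exactly for $j<r$.

On $T$, the map $B$ acts as the derivation $X\mapsto\frac k2X-Y$, $Y\mapsto-\frac k2Y$, $Z\mapsto XY$. It sends $Z+Y^2/k^2$ to $XY-Y^2/k$, and it sends the latter to zero. So we can take $v=(Z+Y^2/k^2)^{r-1}D$.
\end{proof}

Let $M_1\subseteq M$ be the submodule of elements of degree at most one in~$Z$. Its rank is $(r^2-1)+(r-1)^2=2r(r-1)$.

\begin{lemma}\label{lem:gen}
The submodule generated by $ZD$ is~$M_1$. The smallest $\sigma$-stable submodule that contains $ZD$ is~$M$.
\end{lemma}

\begin{proof}
The linear part of $(\sigma X,\sigma Y)$ is invertible, so $\sigma$ is an automorphism of the ring of even series in $X$ and~$Y$. Consequently,
\begin{equation}\label{eq:sigmaU}
\sigma^jU_{\geq w}=(1+Z)^jU_{\geq w}\qquad(j,w\geq0).
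\end{equation}
In particular, $U+\sigma U$ consists of all elements of $\hat M$ of degree at most one in~$Z$, and $(U+\sigma U)/M_1$ has length one.

Let $M'\subseteq M_1$ be generated by $ZD=\sigma D-D$. By Lemma~\ref{lem:uniserial}, $D$ generates $U$ and $\sigma D$ generates~$\sigma U$. These two elements have the same image in $(U+\sigma U)/M'$, so this module is a quotient of both $U$ and~$\sigma U$. If $M'\neq M_1$, it has a quotient of length two. By Lemma~\ref{lem:uniserial}, that quotient is identified both with $U/U_{\geq2}$ and with $\sigma U/\sigma U_{\geq2}$, and the classes of $D$ and $\sigma D$ correspond to each other. Hence the monic operator of least order that annihilates $D$ modulo $U_{\geq2}$ is invariant under $k\mapsto k+1$.

This operator has order~$4$, the rank of $U/U_{\geq2}$. With $\vartheta=\theta-x$, we find modulo $U_{\geq2}$ that $\vartheta D=(kXY-xX^2-Y^2)D$ and $\vartheta^2D=-xX^2D$. Two more differentiations show that the operator is
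\[
\vartheta^2\bigl((\vartheta-1)^2-k^2\bigr)+2x\,\vartheta(2\vartheta-1).
\]
It is not invariant, so $M'=M_1$.

A $\sigma$-stable submodule containing $ZD$ therefore contains $U_{\geq1}$. By~\eqref{eq:sigmaU}, it contains every monomial that involves $X$ or~$Y$. Modulo these monomials, $\sigma^j(ZD)=Z(1+Z)^jD$, and these elements span the remaining monomials of~$M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Parts (a) and (c) are trivial for $r=1$, so let $r\geq2$. Since $S_ka=\ev(ZD)$ and $S_kE(M)=E(M)$, we have $\Ore\cdot a\subseteq E(M)$. The preimage of $\Ore\cdot a$ is a $\sigma$-stable submodule containing~$ZD$. By Lemmas~\ref{lem:basis} and~\ref{lem:gen},
\[
\Ore/\cI_r\cong\Ore\cdot a=E(M),\qquad\dim E(M)=\sum_{w=1}^{r-1}(w+1)^2 .
\]
This proves~(a). In the same way, $\QQ(n,k)[S_n]\cdot S_ka=E(M_1)$. This space has dimension $2r(r-1)$, and applying $S_k^{-1}$ proves~(c).

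The natural map $\Ore/\cI_r\to\Ore/\cI_{r-1}$ is restriction to the smaller sector. It annihilates the basis elements of weight $r-1$ and maps the others to a basis. Hence $\cI_{r-1}/\cI_r\cong E(T)$. By Lemmas~\ref{lem:basis} and~\ref{lem:uniserial}, every nonzero $\Ore$-submodule of $E(T)$ is one of the spaces $E(T_{\leq\gamma})$. Conversely, each $T_{\leq\gamma}$ is $\sigma$-stable by~\eqref{eq:shift}, so each of these spaces is an $\Ore$-submodule. The successive quotients have dimensions $2(r-1-\gamma)+1$ for $0\leq\gamma\leq r-1$. This is (b) with $r-1$ in place of~$r$.

For (d), suppose that a nonzero operator $L$ with polynomial coefficients lies in every~$\cI_r$. We have $a=(1-S_k^{-1})\ev(D)$, and $S_n$ acts as $(\theta+1)^2x^{-1}$. Therefore $S_kL(1-S_k^{-1})$ can be written as $\sum_{j\geq0}L_j\sigma^j$, where the operators $L_j\in R[\theta]$ are independent of $r$ and not all zero. This expression has the right factor $\sigma-1$, so the element $\sum L_j\sigma^jD$ has no term of weight zero. By Lemma~\ref{lem:inj} it vanishes modulo weight $r$ for every~$r$, and so it vanishes without truncation. Each $L_j\sigma^jD$ is $(1+Z)^jD$ times a series in $X$ and~$Y$, so these terms vanish separately. But for every $r$, the element $\sigma^jD$ generates the module $\sigma^jU$ of rank~$r^2$. A nonzero operator that annihilates it must have order at least $r^2$ for every~$r$. Hence all $L_j$ are zero, a contradiction.
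\end{proof}

For example, when $r=2$ the basis consists of the images of $X^2D$, $XYD$, $Y^2D$ and~$ZD$, and $a=\ev((Z+X^2)D)$. The identity $(\theta-x)\bigl((2Z+X^2)D\bigr)=kX^2D$ in $M$ becomes
\[
(n-k)a_{n,k}+(n+k)a_{n,k+1}=n^2(a_{n-1,k}+a_{n-1,k+1}),
\]
which is the second of the two recurrences in \cite[Theorem~1]{KW}.

\end{document}
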